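\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\LG}{\mathbb{LG}}
\newcommand{\T}{\hat{\mathrm{T}}}
\newcommand{\Ext}[1]{{\textstyle\bigwedge^{#1}}}

\title{Secants of Lagrangian Grassmannians\\ via products of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Boralevi and Buczy\'nski on the
dimensions of the third and fourth secant varieties of Lagrangian Grassmannians.
A decomposition of the tangent spaces reduces the question to a product of
projective lines. There it is settled by two lists of four binary words and
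one linear relation.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Given a projective variety $X\subset\PP^N$, consider the linear spaces spanned
by $r$ of its points. The closure of their union is the secant variety
$\sigma_r(X)$.

Finding the dimension of $\sigma_r(X)$ for a homogeneous $X$ is a classical
problem. Alexander and Hirschowitz \cite{AH} solved it for Veronese varieties,
and Catalisano, Geramita and Gimigliano \cite{CGG11} for Segre products of
projective lines. For Grassmannians a conjectural answer is given in
\cite{BDG}.

This paper concerns the Lagrangian Grassmannian $\LG(n,2n)$, of dimension
$d=\binom{n+1}{2}$, in its minimal homogeneous embedding. We give a new proof
of the following result of Boralevi and Buczy\'nski \cite[Theorem~1.1]{BB}.

\begin{thm}\label{main}
The third and fourth secant varieties of $\LG(n,2n)$, $n\ge4$, have the
following dimensions:
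\begin{itemize}
\item $\dim\sigma_3(\LG(4,8))=31$;
\item $\dim\sigma_4(\LG(4,8))=39$;
\item $\dim\sigma_r(\LG(n,2n))=r(d+1)-1$ for $n\ge5$ and $r\in\{3,4\}$.
\end{itemize}
\end{thm}

The proof rests on a comparison with the Segre variety $(\PP^1)^n$. For
$n\ge4$ and $r\le4$ we show in Proposition~\ref{reduction} that
\[
  \dim\sigma_r(\LG(n,2n))=\dim\sigma_r\bigl((\PP^1)^n\bigr)+r\binom n2 .
\]
The dimensions on the right are known \cite{CGG02,CGG11}. We do not rely on
this, since the cases we need take a few lines each; they are proved in
Sections~\ref{third} and~\ref{fourth}.

The argument in \cite{BB} puts four general points in a normal form,
differentiates the minors of a symmetric matrix at these points, and separates
the resulting Jacobian matrix into a diagonal and an off-diagonal part. It
ends with the ranks of a $10\times6$ and a $10\times10$ matrix depending on
parameters, which are left to Gaussian elimination or to a computer. We borrow
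the normal form, which we reprove and need only for $n=4$. Our
Lemma~\ref{tangent} is an intrinsic version of the separation into two parts.
The gain comes from recognising one part as the tangent space to $(\PP^1)^n$
and disposing of the other part first. The points can then be moved to
coordinate points, where ranks are found by counting.

This last device, which turns packings and coverings by Hamming balls into
bounds on secant dimensions, is due to Ehrenborg \cite{Eh} and to Catalisano,
Geramita and Gimigliano \cite{CGG02}. See also \cite{SS,BDG}, and
\cite[Section~6]{Dr} for general minimal orbits.

\section{Known cases}

Boralevi and Buczy\'nski conjecture that the two cases with $n=4$ in
Theorem~\ref{main} are the only defective secant varieties of Lagrangian
Grassmannians, and they verify this by computer for $n\le8$. We do not address
the conjecture here, but two later results towards it overlap with
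Theorem~\ref{main}.

Freire, Massarenti and Rischter \cite{FMR} use osculating projections to prove
non-defectivity for $r\le\lfloor (n+1)/2\rfloor$. This includes $r=3$ for
$n\ge5$, and $r=4$ for $n\ge7$. A general theorem of Blomenhofer and Casarotti
\cite{BC} gives non-defectivity for $r\le\frac{N+1}{d+1}-(d+1)$, where $\PP^N$
is the span of $\LG(n,2n)$. This range is very large for large $n$, but empty
for $n\le6$. Neither result covers $n=4$, or $r=4$ with $n\in\{5,6\}$, and
neither is used below.

\section{Notations and definitions}

The ground field is algebraically closed of characteristic zero. We write
$\T_pY$ for the affine tangent space to a projective variety $Y$ at $p$. The
only fact about secant varieties that we quote is the following.

\begin{lem}[Terracini]\label{terracini}
Let $Y$ be a smooth irreducible projective variety in $\PP^N$. For all
$p_1,\dots,p_r\in Y$,
\[
  \dim\bigl(\T_{p_1}Y+\dots+\T_{p_r}Y\bigr)\le\dim\sigma_r(Y)+1,
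\]
and equality holds for general points.
\end{lem}

For the equality see \cite[Proposition~1.10]{Zak}; the inequality follows from
it by semicontinuity of rank. In particular
$\dim\sigma_r(Y)\le r(\dim Y+1)-1$.

Let $(V,\omega)$ be a symplectic vector space of dimension $2n$. From now on
$X=\LG(n,2n)$ is the variety of its Lagrangian subspaces, embedded in
$\PP(\Ext nV)$ by the Pl\"ucker map. Inside its linear span, this is the
minimal homogeneous embedding.

\begin{defn}
A \emph{splitting} of $V$ is a decomposition $V=U_1\oplus\dots\oplus U_n$ into
pairwise $\omega$-orthogonal planes. Given a splitting, a \emph{split point}
is a subspace $p=\langle u_1,\dots,u_n\rangle$ with $0\ne u_i\in U_i$.
\end{defn}

The form $\omega$ is non-degenerate on each $U_i$, and split points are
Lagrangian. Their Pl\"ucker vectors are the decomposable tensors in
\[
  E=U_1\wedge\dots\wedge U_n\simeq U_1\otimes\dots\otimes U_n .
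\]
So the split points form a Segre variety $S\simeq(\PP^1)^n$ in $\PP(E)$,
contained in $X$. (In the theory of Hermitian symmetric spaces it is known as
a maximal polysphere.) The number $\dim\sigma_r(S)$ does not depend on the
splitting. By the Leibniz rule,
\begin{equation}\label{segre}
  \T_pS=\sum_{i=1}^n
  u_1\wedge\dots\wedge u_{i-1}\wedge U_i\wedge u_{i+1}\wedge\dots\wedge u_n .
\end{equation}

\section{Normal forms}

The next statement is a reformulation of \cite[Proposition~4.1]{BB}.

\begin{prop}\label{normal}
Four general points of $X$ are split points for a common splitting of $V$.
\end{prop}

\begin{proof}
For general $p_1,\dots,p_4$ we have $V=p_1\oplus p_2$, the subspaces $p_3,p_4$
are graphs of isomorphisms $A,B\colon p_1\to p_2$, and $A^{-1}B$ has distinct
eigenvalues $\lambda_1,\dots,\lambda_n$. Indeed, these conditions are open, and
suitable diagonal matrices in a symplectic basis satisfy them.

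Let $e_1,\dots,e_n$ be corresponding eigenvectors and put $f_i=Ae_i$. Then
$p_1,\dots,p_4$ have the bases
\[
  (e_i)_i,\qquad (f_i)_i,\qquad (e_i+f_i)_i,\qquad (e_i+\lambda_if_i)_i .
\]
Since these four subspaces are isotropic, we have
$\omega(e_i,e_j)=\omega(f_i,f_j)=0$ and
\[
  \omega(e_i,f_j)=\omega(e_j,f_i),\qquad
  \lambda_j\,\omega(e_i,f_j)=\lambda_i\,\omega(e_j,f_i).
\]
Hence $\omega(e_i,f_j)=0$ for $i\ne j$, and the planes
$U_i=\langle e_i,f_i\rangle$ form the required splitting.
\end{proof}

\section{Tangent space calculation}

Fix a splitting. Let $\eta_i\in\Ext2U_i$ be the common value of $u\wedge v$
for all $u,v\in U_i$ with $\omega(u,v)=1$. For $i<j$ put
\[
  E_{ij}=(\eta_i-\eta_j)\wedge\bigwedge_{k\ne i,j}U_k
  \;\simeq\;\bigotimes_{k\ne i,j}U_k .
\]
The sum of $E$ and all the $E_{ij}$ is direct. Indeed, in the decomposition
\[
  \Ext nV=\bigoplus_{m_1+\dots+m_n=n}\Ext{m_1}U_1\otimes\dots\otimes\Ext{m_n}U_n
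\]
the space $E$ is the summand with all $m_k=1$, while $E_{ij}$ involves only
summands with $\{k: m_k\ne1\}=\{i,j\}$.

\begin{lem}\label{tangent}
At a split point $p=\langle u_1,\dots,u_n\rangle$ we have
\[
  \T_pX=\T_pS\oplus\bigoplus_{i<j}\ell_{ij}(p),
\]
where $\ell_{ij}(p)\subset E_{ij}$ is the line spanned by the decomposable
tensor $\bigotimes_{k\ne i,j}u_k$.
\end{lem}

\begin{proof}
Choose $v_i\in U_i$ with $\omega(u_i,v_i)=1$. The standard chart of $X$
centred at $p$ sends a symmetric matrix $(a_{ij})$ to
\[
  \Bigl(u_1+\sum_j a_{1j}v_j\Bigr)\wedge\dots\wedge
  \Bigl(u_n+\sum_j a_{nj}v_j\Bigr).
\]
The space $\T_pX$ is spanned by the value of this map at $0$ and its partial
derivatives there. The derivative along $a_{ii}$ replaces $u_i$ with $v_i$ in
$u_1\wedge\dots\wedge u_n$. By \eqref{segre}, these $n$ derivatives and the
value span $\T_pS$. For $i<j$, the derivative along $a_{ij}=a_{ji}$ is
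\[
  \pm(v_j\wedge u_j+u_i\wedge v_i)\wedge\bigwedge_{k\ne i,j}u_k
  =\pm(\eta_i-\eta_j)\wedge\bigwedge_{k\ne i,j}u_k ,
\]
which spans $\ell_{ij}(p)$.
\end{proof}

\begin{prop}\label{reduction}
If $n\ge4$ and $r\le4$, then
\[
  \dim\sigma_r(X)=\dim\sigma_r(S)+r\binom n2 .
\]
\end{prop}

\begin{proof}
For split points $p_1,\dots,p_r$, Lemmas~\ref{tangent} and~\ref{terracini} give
\begin{align*}
  \dim\sum_{s=1}^r\T_{p_s}X
  &=\dim\sum_{s=1}^r\T_{p_s}S+\sum_{i<j}\dim\sum_{s=1}^r\ell_{ij}(p_s)\\
  &\le\dim\sigma_r(S)+1+r\binom n2 .
\end{align*}
By Proposition~\ref{normal} this bound applies to $r$ general points of $X$.
By Lemma~\ref{terracini} we obtain the inequality ``$\le$'' of the statement.

Now let $p_1,\dots,p_r$ be general points of $S$. Each $E_{ij}$ is spanned by
decomposable tensors and has dimension $2^{n-2}\ge r$, so $r$ general
decomposable tensors in it are linearly independent. The bound above is
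therefore attained, and Lemma~\ref{terracini} gives ``$\ge$''.
\end{proof}

It remains to study $S$. Choose a basis $e_i,f_i$ of each $U_i$. Then $E$ has a
basis $(x_w)$ indexed by the words $w\in\{0,1\}^n$: the $i$-th factor of $x_w$
is $e_i$ if $w_i=0$, and $f_i$ if $w_i=1$. The \emph{ball} $B(w)$ is the set of
the $n+1$ words that differ from $w$ in at most one place.

\begin{lem}\label{balls}
For any words $w^1,\dots,w^r\in\{0,1\}^n$,
\[
  \dim\sigma_r(S)+1\ge\bigl|B(w^1)\cup\dots\cup B(w^r)\bigr| .
\]
If any two of the words differ in at least three places, then
$\dim\sigma_r(S)=r(n+1)-1$.
\end{lem}

\begin{proof}
By \eqref{segre}, the affine tangent space to $S$ at $[x_w]$ has the basis
$\{x_{w'}:w'\in B(w)\}$, so the inequality follows from Lemma~\ref{terracini}.
Under the extra hypothesis the balls are disjoint, and the right-hand side
equals the upper bound $r(n+1)$.
\end{proof}

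\section{Third secant variety}\label{third}

\begin{thm}\label{thm3}
The dimension of $\sigma_3(X)$ is $31$ if $n=4$, and $3(d+1)-1$ if $n\ge5$.
\end{thm}

\begin{proof}
Let $n=4$. In suitable bases of the $U_i$, three general points of $S$ are
represented by $\bigotimes e_i$, $\bigotimes f_i$ and $y=\bigotimes(e_i+f_i)$.
The tangent spaces at the first two points together have as a basis the ten
vectors $x_w$ for which $w$ has $0$, $1$, $3$ or $4$ ones. We work modulo
these, and write $x_{ij}=x_{ji}$ for the remaining basis vector whose word has
ones in places $i$ and $j$.

The third tangent space is spanned by $y$ and $y_1,\dots,y_4$, where $y_i$ is
obtained from $y$ by replacing its $i$-th factor with $f_i$. In the quotient,
\[
  y_i\equiv\sum_{j\ne i}x_{ij},\qquad
  y\equiv\sum_{i<j}x_{ij}\equiv\tfrac12(y_1+y_2+y_3+y_4).
\]
If $\sum c_iy_i\equiv0$, then $c_i+c_j=0$ for all $i\ne j$. For distinct
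$i,j,k$ this gives $c_i=-c_j=c_k=-c_i$, so all $c_i$ vanish. The three tangent
spaces therefore span a space of dimension $10+4$. Hence $\dim\sigma_3(S)=13$,
and Proposition~\ref{reduction} gives $\dim\sigma_3(X)=13+3\cdot6=31$.

Let $n\ge5$. Extend the words
\begin{equation}\label{code}
  00000,\qquad 11100,\qquad 00111,\qquad 11011
\end{equation}
by zeros to length $n$. Any two of them differ in at least three places.
Lemma~\ref{balls}, applied to three of them, and Proposition~\ref{reduction}
give
\[
  \dim\sigma_3(X)=3(n+1)-1+3\binom n2=3(d+1)-1. \qedhere
\]
\end{proof}

\section{Fourth secant variety}\label{fourth}

Together with Theorem~\ref{thm3}, the following proves Theorem~\ref{main}.

\begin{thm}\label{thm4}
The dimension of $\sigma_4(X)$ is $39$ if $n=4$, and $4(d+1)-1$ if $n\ge5$.
\end{thm}

\begin{proof}
Let $n=4$. The first three letters of any word can be made equal by changing
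at most one of them. So the balls around
\[
  0000,\qquad 0001,\qquad 1110,\qquad 1111
\]
cover all sixteen words. By Lemma~\ref{balls}, $\sigma_4(S)$ is the whole of
$\PP(E)=\PP^{15}$, and Proposition~\ref{reduction} gives
$\dim\sigma_4(X)=15+4\cdot6=39$.

Let $n\ge5$. Lemma~\ref{balls}, applied to all four words \eqref{code}, and
Proposition~\ref{reduction} give
\[
  \dim\sigma_4(X)=4(n+1)-1+4\binom n2=4(d+1)-1. \qedhere
\]
\end{proof}

\end{document}
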